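\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calT}{\mathcal{T}}

\title{A short proof of well-posedness for a Preisach model\\
of ferroelectric and ferroelastic hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
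\maketitle

\begin{abstract}
Kaltenbacher and Krej\v{c}\'{\i} proved existence and uniqueness of global weak solutions for a
piezoelectric beam with Preisach hysteresis. Their proof rests on a Lipschitz estimate for the inverse of
$q\mapsto q+b\,\calP[q]$, where $\calP$ is a Preisach operator with Lipschitz constant $M$ and the
coefficient $0\le b\le\bar b$ depends on time. We give a short proof of both results. The main step is to
check that one inequality for the tails of the Preisach integral is preserved by the update rule of the
memory. This also lowers the Lipschitz constant of the inverse from $\exp(\bar bM)$ to the optimal value
$1+\bar bM$.
\end{abstract}

\section{Introduction}

Piezoelectric ceramics serve as sensors and actuators, and at the field strengths used in actuators their
response is hysteretic. It can be described by macroscopic thermodynamic models, by micromechanical models
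(see the surveys \cite{Kamlah,Huber}), or by hysteresis operators \cite{BS,KP,KreBook}. Adapting the
magnetostriction model of \cite{DKV}, Kaltenbacher and Krej\v{c}\'{\i} \cite{KK} found a material law
based on a single Preisach operator $\calP$ that obeys the second law of thermodynamics. They proved that
the resulting equations for a beam have a unique global weak solution.

The difficult part of their proof is the elimination of the electric field. It requires solving
\begin{equation}\label{eq}
q(t)+b(t)\,\calP[q](t)=w(t),\qquad t\in[0,T],
\end{equation}
with Lipschitz dependence of $q$ on $w$, where $b$ is continuous and $0\le b\le\bar b$. Let $M$ be the
bound for the Preisach density in Hypothesis \ref{hg} below. The closest earlier results are the following.
\begin{enumerate}
\item[(1)] \emph{Constant coefficient.} Lipschitz invertibility is due to Brokate and Visintin \cite{BV}.
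\item[(2)] \emph{Time dependent coefficient.} The constant $\exp(\bar bM)$ is obtained in \cite{KK}. There
$\calP$ is approximated by finite sums over play operators, and the proof is an induction on the number of
plays. Each step uses the Brokate identity and a Lyapunov function. Solvability of \eqref{eq} is deduced
from \cite{BV}.
\item[(3)] \emph{Parameter dependent density.} Krej\v{c}\'{\i} and Monteiro \cite{KM1} treat more general
operators and regulated inputs. They keep the approximation, the Brokate identity and the induction on the
number of plays, and replace the Lyapunov argument by a second induction over time steps. Their constant
is again exponential. An application to a rod with thermal effects is given in \cite{KM2}.
\end{enumerate}

We estimate the tails of the Preisach integral rather than the individual plays. The bound for the tails
passes from one time step to the next by an elementary case distinction. The approximation by finite sums,
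the induction on the number of plays, the Brokate identity and the theorem of \cite{BV} are then all
unnecessary, and the constant becomes $1+\bar bM$. The description of the memory by Lipschitz curves is
classical \cite{BS,Kre89,KreBook}, and time stepping is used in \cite{KM1}. The observation that a moving
play gives sign information on all plays with smaller threshold is already present in \cite{KK}. The new
ingredient is the induction hypothesis \eqref{tail}.

One point about the hypotheses needs care. In \cite{KK} the beam equation is posed and solved with a
Lipschitz continuous stress operator $\calW$, and we prove the theorem in the same generality. The
Lipschitz property holds when the constitutive function $f$ has a bounded derivative. This condition is
used tacitly in \cite{KK} and is explicit in \cite{KM2}. Without it, $\calW$ can fail to be Lipschitz
continuous, and the argument of \cite{KK} does not apply. For such $f$ we still prove existence for all
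data, and uniqueness for bounded initial strain. Uniqueness when $\calW$ is not Lipschitz continuous and
the initial strain is unbounded is settled neither in \cite{KK} nor here.

Section \ref{model} recalls the model. Section \ref{inv} contains the inversion theorem, and Section
\ref{beam} the existence and uniqueness theorem. The supplement on unbounded $f'$ is in Section \ref{unb},
which is not needed for the preceding results.

\section{The beam model}\label{model}

The beam occupies the interval $(0,\ell)$. We write $u$ for the displacement, $\eps=u_x$ for the strain
and $E$ for the electric field. In \cite{KK}, the stress $\sigma$ and the dielectric displacement $D$ are
\begin{equation}\label{law}
\sigma=\nu\eps_t+c\eps-eE+f'(\eps)\,\calU[q],\qquad
D=e\eps+\kappa E+\calP[q],\qquad q=\frac{E}{f(\eps)}.
\end{equation}
Here $\nu,c,\kappa>0$ and $e\in\real$ are constants, and $f$ is a positive function. The Preisach operator
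$\calP$ and its potential $\calU$, defined below, act in the time variable at each fixed $x$.

The balance laws are $\rho u_{tt}=\sigma_x$, with a constant $\rho>0$, and $D_x=0$. Thus $D=D(t)$, and this
function is prescribed by the electric boundary condition. The mechanical boundary conditions are
$u(0,t)=0$ and $\sigma(\ell,t)=s(t)$. The second relation in \eqref{law} is an equation of type \eqref{eq},
\begin{equation}\label{qeq}
q+\frac{1}{\kappa f(\eps)}\,\calP[q]=\frac{D-e\eps}{\kappa f(\eps)}.
\end{equation}
Once it has been solved for $q$ in terms of $\eps$, the stress becomes
\begin{equation}\label{W}
\sigma=\nu\eps_t+c\eps+\calW[\eps],\qquad
\calW[\eps]=-\frac{e}{\kappa}\bigl(D-e\eps-\calP[q]\bigr)+f'(\eps)\,\calU[q].
\end{equation}

\section{Inverting a Preisach operator with a variable coefficient}\label{inv}

For $w\in C[0,T]$ put $\|w\|_t=\max_{[0,t]}|w|$ and $\|w\|=\|w\|_T$. We first recall the play operator.
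Let $q$ be continuous and piecewise linear with nodes $0=t_0<\dots<t_n=T$. For $r\ge0$ set
\begin{equation}\label{play}
\xi(r,t)=\max\bigl\{q(t)-r,\ \min\{\lambda(r),\,q(t)+r\}\bigr\},
\end{equation}
where the \emph{previous state} $\lambda$ is $0$ for $t=0$, and is $\xi(\cdot,t_{k-1})$ for
$t\in(t_{k-1},t_k]$. Inserting further nodes does not change $\xi$. Since $\max$ and $\min$ are
nonexpansive, induction over $k$ gives
\begin{equation}\label{curve}
\xi(0,t)=q(t),\qquad |\xi(r,t)-\xi(r',t)|\le|r-r'|,\qquad \xi(r,t)=0\ \text{ for } r\ge\|q\|,
\end{equation}
and, for two inputs $q_1,q_2$ with outputs $\xi_1,\xi_2$,
\begin{equation}\label{playlip}
|\xi_1(r,t)-\xi_2(r,t)|\le\|q_1-q_2\|_t .
\end{equation}
Hence $q\mapsto\xi(r,\cdot)$ extends by continuity to $C[0,T]$. This is the standard construction
\cite{BS,KP,KreBook}. For $q\in W^{1,1}(0,T)$ it gives the solution of the variational inequality
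$|q-\xi|\le r$, $\xi_t\,(q-\xi-rz)\ge0$ for all $|z|\le1$, which serves as the definition in \cite{KK}.

\begin{hypothesis}\label{hg}
The function $g:(0,\infty)\times\real\to\real$ is measurable, Lipschitz continuous in its second variable
$v$, and satisfies $g(r,0)=0$. Moreover,
\[
0\le \partial_v g(r,v)\le\mu(r)\ \text{ a.e.},\qquad M:=\int_0^\infty\mu(r)\dd r<\infty .
\]
\end{hypothesis}

\begin{definition}
The Preisach operator $\calP$ and its potential $\calU$ are given for $q\in C[0,T]$ by
\[
\calP[q](t)=\int_0^\infty g(r,\xi(r,t))\dd r,\qquad
\calU[q](t)=\int_0^\infty\!\!\int_0^{\xi(r,t)}v\,\partial_v g(r,v)\dd v\dd r .
\]
\end{definition}

By \eqref{playlip} we have $\|\calP[q_1]-\calP[q_2]\|_t\le M\|q_1-q_2\|_t$. The next theorem says that the
same bound holds with the inputs replaced by the right-hand sides of \eqref{eq}. Since
$1+\bar bM\le\exp(\bar bM)$, it contains the inversion theorem of \cite[Section 3]{KK}.

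\begin{theorem}\label{tinv}
Assume Hypothesis \ref{hg}. Let $b,q_i,w_i\in C[0,T]$ satisfy $0\le b\le\bar b$ and
$q_i+b\,\calP[q_i]=w_i$ for $i=1,2$. Then for all $t\in[0,T]$,
\begin{align}
\|\calP[q_1]-\calP[q_2]\|_t&\le M\,\|w_1-w_2\|_t,\label{estP}\\
\|q_1-q_2\|_t&\le(1+\bar bM)\,\|w_1-w_2\|_t.\label{estq}
\end{align}
\end{theorem}

\begin{proof}
Estimate \eqref{estq} follows from \eqref{estP} and the equations. It is enough to prove \eqref{estP} on
the whole interval, as $T$ is arbitrary. Regard $w_i$ as defined by $q_i$. Both sides of \eqref{estP} then
depend continuously on $q_1,q_2$, so we may take $q_1,q_2$ piecewise linear with common nodes. Put
$K=\|w_1-w_2\|$. We claim that at every time
\begin{equation}\label{tail}
H(r):=\int_r^\infty\bigl(g(r',\xi_1(r'))-g(r',\xi_2(r'))\bigr)\dd r'\ \le\ K\int_r^\infty\mu(r')\dd r'
\qquad\text{for all } r\ge0,
\end{equation}
where the time argument is suppressed. Since $H(0)=\calP[q_1]-\calP[q_2]$, this and the symmetric
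inequality give \eqref{estP}.

Inequality \eqref{tail} is true when both states are zero. By induction over the nodes, we may therefore
fix a time and assume that it holds for the previous states $\lambda_1,\lambda_2$ in \eqref{play}. By
\eqref{curve}, the functions $r\pm\lambda_i(r)$ are continuous, nondecreasing and unbounded. So the sets
\[
\{r\ge0:\lambda_1(r)<q_1-r\}\qquad\text{and}\qquad\{r\ge0:\lambda_2(r)>q_2+r\}
\]
are bounded, possibly empty, intervals starting at $0$. Let $[0,a)$ be the larger one.

On $[a,\infty)$, formula \eqref{play} gives $\xi_1\le\lambda_1$ and $\xi_2\ge\lambda_2$. As $g$ is
nondecreasing in $v$, the induction hypothesis yields \eqref{tail} for $r\ge a$.

On $[0,a)$, formula \eqref{play} gives either $\xi_1(r)=q_1-r$ throughout, or $\xi_2(r)=q_2+r$ throughout.
Both curves are $1$-Lipschitz, so $d=\xi_1-\xi_2$ is nonincreasing on $[0,a)$. Let $r<a$.
\begin{itemize}
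\item If $d(r)\le K$, then $d\le K$ on $[r,a)$, and the integrand of $H$ is at most $K\mu$ there. Thus
\eqref{tail} at $r$ follows from \eqref{tail} at $a$.
\item If $d(r)>K$, then $d>K$ on $[0,r]$. The integrand of $H$ is nonnegative there, so $H(r)\le H(0)$.
The equations give $bH(0)=w_1-w_2-d(0)<0$. Hence $H(r)\le H(0)<0$.
\end{itemize}
In both cases \eqref{tail} holds.
\end{proof}

Solvability now follows by the classical method of continuity.

\begin{corollary}\label{cex}
Assume Hypothesis \ref{hg}. For all $b,w\in C[0,T]$ with $b\ge0$, equation \eqref{eq} has exactly one
solution $q\in C[0,T]$.
\end{corollary}

\begin{proof}
Uniqueness follows from \eqref{estq}. Fix an integer $n>M\|b\|$. Suppose that $q+\beta\calP[q]=w$ is
solvable for every $w$, for some continuous $\beta\ge0$, and write $R(w)=\calP[q]$. By \eqref{estP}, the
map $p\mapsto R(w-bp/n)$ is a contraction on $C[0,T]$. Its fixed point has the form $p=\calP[q]$ with
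$q+(\beta+b/n)\calP[q]=w$. Starting from $\beta=0$, we reach $\beta=b$ in $n$ steps.
\end{proof}

\begin{remark}
Both constants in Theorem \ref{tinv} are optimal. Let $T=1$, and let $g(r,v)=Mv$ for $1<r<2$ and $g=0$
otherwise. With $K=2/(2+\bar bM)$, take $b(t)=\bar bt$, $q_1(t)=2+K-2t$ and $q_2=2$. The plays with
$1<r<2$ do not move, so $\calP[q_1]-\calP[q_2]=MK$ and $w_1-w_2=K(1-2t)$. Thus $\|w_1-w_2\|=K$, while
$|q_1-q_2|(1)=(1+\bar bM)K$.
\end{remark}

\section{Existence and uniqueness for the oscillating beam}\label{beam}

Fix $D\in C[0,T]$. The remaining assumptions of \cite{KK} are as follows.

\begin{hypothesis}\label{hf}
\leavevmode
\begin{itemize}
\item[\rm(i)] The function $(1+|v|)\,\partial_vg(r,v)$ is integrable over $(0,\infty)\times\real$, and
$|v|\,\partial_vg(r,v)\le\mu_1(r)$ a.e.\ for some $\mu_1\in L^1(0,\infty)$.
\item[\rm(ii)] The function $f:\real\to(0,\infty)$ is differentiable, and $f'(\eps)$, $1/f(\eps)$ and
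$\eps/f(\eps)$ are Lipschitz continuous functions of $\eps$.
\end{itemize}
\end{hypothesis}

We call an operator $\mathcal A$ on $C[0,T]$ \emph{Lipschitz} if there is a constant $L$ with
\[
\|\mathcal A[\eps_1]-\mathcal A[\eps_2]\|_t\le L\,\|\eps_1-\eps_2\|_t
\qquad\text{for all } \eps_1,\eps_2\in C[0,T],\ t\in[0,T].
\]
By (i) and \eqref{playlip}, the operators $\calP$ and $\calU$ are uniformly bounded and Lipschitz. By (ii),
$1/f$ is bounded, because $\eps/f(\eps)$ is Lipschitz continuous and vanishes at $0$.

\begin{lemma}\label{lW}
Assume Hypotheses \ref{hg} and \ref{hf}. Then \eqref{qeq} defines a Lipschitz operator $\eps\mapsto q$.
If $f'$ is bounded, the operator $\calW$ in \eqref{W} is Lipschitz as well.
\end{lemma}

\begin{proof}
Corollary \ref{cex} defines $q$. For two strains $\eps_i$, put $b_i=1/(\kappa f(\eps_i))$ and
$w_i=(D-e\eps_i)b_i$. Then $q_2+b_1\calP[q_2]=w_2+(b_1-b_2)\calP[q_2]$. By \eqref{estq} with
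$\bar b=\sup 1/(\kappa f)$,
\[
\|q_1-q_2\|_t\le(1+\bar bM)\bigl(\|w_1-w_2\|_t+\|\calP[q_2]\|\,\|b_1-b_2\|_t\bigr)
\le C\|\eps_1-\eps_2\|_t .
\]
If $f'$ is bounded, then $f'(\eps)\,\calU[q]$ is a product of two bounded Lipschitz operators. The other
terms of $\calW$ are clearly Lipschitz.
\end{proof}

Let $X=\{\phi\in W^{1,2}(0,\ell):\phi(0)=0\}$ and $\calN[\eps]=c\eps+\calW[\eps]$. The weak form of the
beam problem is
\begin{gather}
\rho\langle u_{tt},\phi\rangle+\int_0^\ell\bigl(\nu u_{xt}+\calN[u_x]\bigr)\phi_x\dd x=s(t)\phi(\ell)
\qquad\text{for all }\phi\in X\text{ and a.e. }t,\label{weak}\\
u(\cdot,0)=u^0,\qquad u_t(\cdot,0)=u^1.\label{ini}
\end{gather}
We can now prove the main theorem of \cite[Section 4]{KK}.

\begin{theorem}\label{main}
Assume Hypotheses \ref{hg} and \ref{hf}, with $\calW$ Lipschitz (for instance, $f'$ bounded). Let
$D\in C[0,T]$, $s\in L^2(0,T)$, $u^0\in X$ and $u^1\in L^2(0,\ell)$. Then \eqref{weak}--\eqref{ini} has
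exactly one solution $u\in C([0,T];X)$ with
\[
u_{xt}\in L^2((0,\ell)\times(0,T)),\qquad u_t\in C([0,T];L^2(0,\ell)),\qquad u_{tt}\in L^2(0,T;X').
\]
\end{theorem}

As in \cite{KK}, we use a contraction argument; we apply it to the velocity. The only outside result needed
is the standard one for the heat equation \cite[Chapter 3]{LM}: for $F\in L^2(0,T;X')$ and
$u^1\in L^2(0,\ell)$ there is a unique $z\in L^2(0,T;X)$ with $z_t\in L^2(0,T;X')$ such that
\begin{equation}\label{heat}
\rho\langle z_t,\phi\rangle+\nu\int_0^\ell z_x\phi_x\dd x=\langle F,\phi\rangle
\quad\text{for all }\phi\in X,\qquad z(\cdot,0)=u^1 .
\end{equation}
Every function with this regularity lies in $C([0,T];L^2(0,\ell))$ and satisfies
$\frac{\mathrm d}{\mathrm dt}\int_0^\ell z^2\dd x=2\langle z_t,z\rangle$.

\begin{proof}
Let $L$ be a Lipschitz constant of $\calN$. For $y\in Y=L^2(0,T;X)$ put
\[
|y|_t^2=\int_0^t\!\!\int_0^\ell y_x^2\dd x\dd\tau,\qquad
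\eps^y(x,t)=u^0_x(x)+\int_0^ty_x(x,\tau)\dd\tau .
\]
Then $|\cdot|_T$ is a complete norm on $Y$, and both $\eps^y$ and $\calN[\eps^y]$ belong to
$L^2(0,\ell;C[0,T])$. Let $\calT y\in Y$ be the solution of \eqref{heat} with
$\langle F,\phi\rangle=s\,\phi(\ell)-\int_0^\ell\calN[\eps^y]\phi_x\dd x$. The solutions described in the
theorem are exactly the functions $u=u^0+\int_0^ty\dd\tau$ with $\calT y=y$.

Test the difference of the equations for $\calT y_1$ and $\calT y_2$ by $\calT y_1-\calT y_2$. With the
Cauchy--Schwarz inequality and the bound
$|\calN[\eps^{y_1}]-\calN[\eps^{y_2}]|(x,\tau)\le L\int_0^\tau|(y_1-y_2)_x|\dd\tau'$, we obtain
\[
\nu^2\,|\calT y_1-\calT y_2|_t^2
\le\int_0^t\!\!\int_0^\ell\bigl|\calN[\eps^{y_1}]-\calN[\eps^{y_2}]\bigr|^2\dd x\dd\tau
\le L^2T\int_0^t|y_1-y_2|_\tau^2\dd\tau .
\]
Iteration gives $|\calT^ny_1-\calT^ny_2|_T^2\le\frac{(LT/\nu)^{2n}}{n!}|y_1-y_2|_T^2$. A power of $\calT$
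is therefore a contraction, and $\calT$ has exactly one fixed point.
\end{proof}

\section{Constitutive functions with unbounded derivative}\label{unb}

Hypotheses \ref{hg} and \ref{hf} alone do not make $\calW$ Lipschitz.

\begin{example}
Take $f(\eps)=1+\eps^2$, $e=0$ and $\kappa=D=T=1$. Let $g(r,v)=\max\{-1,\min\{v,1\}\}$ for $r<1$, and $g=0$
otherwise. For $N>1$ and $j=0,1$, put $\eps_j(t)=j+(N-j)t$, so that $\|\eps_0-\eps_1\|=1$. Equation
\eqref{qeq} reads $(1+\eps_j^2)q_j+\calP[q_j]=1$. Its solution starts at the positive root $a_j$ of
$(1+j^2)a+a^2/2=1$, with $1>a_0>a_1$. It then decreases along the branch
$\xi_j=\min\{q_j+r,(a_j-r)^+\}$ to a value in $(0,N^{-2})$. As $N\to\infty$,
\[
\calU[q_j](1)\to\frac12\int_0^{a_j}\min\{r,a_j-r\}^2\dd r=\frac{a_j^3}{24}.
\]
Hence $\calW[\eps_0](1)-\calW[\eps_1](1)=2N\bigl(\calU[q_0]-\calU[q_1]\bigr)(1)\to\infty$.
\end{example}

Most of Theorem \ref{main} survives in this situation. The proof uses the pointwise identity for the strain
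that goes back to Andrews \cite{Andrews}; see also Pego \cite{Pego}.

\begin{proposition}
Assume only Hypotheses \ref{hg} and \ref{hf}. For all data as in Theorem \ref{main}, problem
\eqref{weak}--\eqref{ini} has a solution with the regularity stated there. It is unique if
$u^0_x\in L^\infty(0,\ell)$.
\end{proposition}

\begin{proof}
For $n\in\mathbb N\cup\{\infty\}$, define $\calN_n$ by replacing the factor $f'(\eps)$ in \eqref{W} with
$f'(\max\{-n,\min\{\eps,n\}\})$, leaving \eqref{qeq} unchanged. For finite $n$ this operator is Lipschitz,
so the proof of Theorem \ref{main} gives a unique solution $u_n$ of the modified problem. Below, $C$ is
independent of $n$.

Let $u$ solve the problem for some $n\le\infty$, and put $\eps=u_x$. We have
$|\calN_n[\eps]|\le C(1+|\eps|)$ pointwise. Testing by $u_t$ and applying Gronwall's lemma thus bounds $u_t$
in $L^\infty(0,T;L^2)\cap Y$, and then $u_{tt}$ in $L^2(0,T;X')$. Next test by $\phi(x)=\int_0^x\psi$ with
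arbitrary $\psi\in L^2(0,\ell)$, and integrate in time. For a.e.\ $x$ and all $t$, this gives
\begin{equation}\label{ode}
\nu\eps+\int_0^t\calN_n[\eps]\dd\tau=\nu u_x^0+p,\qquad
p(x,t)=\int_0^ts\dd\tau+\rho\int_x^\ell(u^1-u_t)\dd x' .
\end{equation}
Since $|p|\le C$, Gronwall's lemma yields
\begin{equation}\label{pw}
|\eps(x,t)|\le C\bigl(1+|u^0_x(x)|\bigr).
\end{equation}
If $u^0_x$ is bounded, every solution for $n=\infty$ therefore equals $u_n$ for large finite $n$. This
proves uniqueness.

For existence, let $\eps_n,p_n$ correspond to $u_n$. By the bounds above and \eqref{ode},
$\partial_xp_n$ is bounded in $L^\infty(0,T;L^2)$ and $\partial_tp_n$ in $L^2(0,T;L^2)$. The inequality
$\|v\|_\infty^2\le C\|v\|_{L^2}\|v\|_{W^{1,2}}$ then shows that the $p_n$ are equicontinuous on
$[0,\ell]\times[0,T]$. Pass to a uniformly convergent subsequence.

For a.e.\ fixed $x$, by \eqref{pw} there is a finite $m$ such that the operator $\calN_n$ in \eqref{ode}
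may be replaced by the Lipschitz operator $\calN_m$ for all $n\ge m$. By Gronwall's lemma,
$\eps_n(x,\cdot)$ is a Cauchy sequence in $C[0,T]$; call its limit $\eps(x,\cdot)$. By \eqref{pw} and
dominated convergence, $\eps_n\to\eps$ and $\calN_n[\eps_n]\to\calN[\eps]$ in $L^2(0,\ell;C[0,T])$. The
remaining terms in \eqref{weak}--\eqref{ini} are linear, and we pass to the limit in them by weak
convergence.
\end{proof}

\end{document}
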